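\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\T}{\mathfrak T}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A three-term identity and global dimension]{A three-term identity and the global dimension of the full transformation monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{full transformation monoid, global dimension, standard modules, quivers}
\subjclass[2020]{20M30, 16E10, 20M25}

\begin{document}

\begin{abstract}
Putcha showed in 1996 that the standard modules of the full transformation monoid $\T_n$ are simple, apart from those attached to sign representations. Building on this, Steinberg proved in 2015 that $\mathbb C\T_n$ has global dimension $n-1$. We give a short proof of Steinberg's theorem that assumes neither Putcha's result nor any semigroup theory. The main step is an identity describing how a signed sum of three transformations acts on words without repeated letters. The proof works over every field in which $n!$ is non-zero.
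\end{abstract}

\maketitle

\section{Introduction}
The full transformation monoid $\T_n$ consists of all mappings from the set $[n]=\{1,\ldots,n\}$ to itself. Its group of units is the symmetric group $\Sym_n$. Unlike $\mathbb C\Sym_n$, the algebra $\mathbb C\T_n$ is not semisimple for $n\geq 2$, and its global dimension measures how far it is from being so.

Hewitt and Zuckerman~\cite{HZ} parameterized the simple $\mathbb C\T_n$-modules, and Putcha~\cite{Putcha1} found their characters. Each simple $\mathbb C\Sym_r$-module $W$, with $1\leq r\leq n$, gives rise to a standard $\mathbb C\T_n$-module $\Delta(W)$. Putcha proved that $\Delta(W)$ is simple whenever $W$ is not the sign representation; see also~\cite[Corollary~5.11]{SteinbergBook}.

General results of Nico~\cite{Nico1,Nico2} bound the global dimension of $\mathbb C\T_n$ by $2(n-1)$, and its value for $n\leq 4$ follows from work of Putcha~\cite{Putcha2} and Ringel~\cite{Ringel}. Steinberg~\cite{Steinberg} proved that it equals $n-1$ for every $n\geq 1$. He resolved the simple modules attached to sign representations by exterior powers of the natural module. For the other simple modules he combined Putcha's theorem, which he quoted, with an induction on $\Ext$-groups. That induction relies on coinduced modules, Clifford--Munn--Ponizovski{\u\i} theory and the homological results of Margolis and Steinberg~\cite{MS} on regular monoids.

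The counterpart of Putcha's theorem for the category of finite sets has been proved several times. Wiltshire-Gordon~\cite{WG} classified the simple representations of this category in the course of a structure theory based on his ``squishing lemmas.'' Powell~\cite[Theorem~6.6]{Powell} obtained the classification from a study of projective generators and the morphisms between them. Most recently, Li~\cite{Li} obtained it over any field, by introducing mutation graphs of injections and computing the homomorphisms between standard modules.

The purpose of this paper is to prove Steinberg's theorem from first principles. The new ingredient is Lemma~\ref{l:three}. It exhibits three mappings $\alpha,\beta,\gamma\in\T_n$, independent of $W$, such that $\alpha+\beta-\gamma$ annihilates all but one of the $\binom nr$ copies of $W$ that make up $\Delta(W)$. Checking this amounts to following two letters of a word, and Putcha's theorem follows in one paragraph. Beyond linear algebra, the whole proof needs only Maschke's theorem and the elementary properties of projective dimension. It uses no Specht modules or characters, no prior classification of simple modules, and no computation of $\Ext$-groups or of homomorphism spaces between standard or projective modules.

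The rest of the argument adapts known ideas. The division of the simple modules into two families and the resolution by exterior powers are taken from~\cite{Steinberg}. We replace the appeal made there to the irreducibility of hook representations by the one-line formula~\eqref{eq:coefficient}. The bound in Lemma~\ref{l:filtration} is the usual one for standard modules over a quasi-hereditary algebra~\cite{DR}, a theory that Steinberg mentions as an alternative to~\cite{MS}. The closest antecedent of Lemma~\ref{l:three} that we know is the Lower Squishing Lemma of~\cite[Section~6.3]{WG}, which also uses a linear combination of mappings to isolate the non-alternating part of a tensor power.

Section~\ref{s:standard} constructs the standard modules and bounds their projective dimensions. Section~\ref{s:gldim} treats the exterior powers, then the other standard modules, and ends with the main theorem and its consequence for the quiver.

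Throughout, $n\geq 1$, $\Bbbk$ is a field in which $n!\neq 0$ (for instance, any field of characteristic $0$) and $A=\Bbbk\T_n$. Mappings are composed from right to left, and modules are left modules. For $r\leq n$ we view $\Sym_r$ as the group of permutations of $[n]$ that fix every $j>r$.

\section{The standard modules of $\Bbbk\T_n$}\label{s:standard}

\subsection{Homological background}
We write $\pd M$ for the projective dimension of $M$. The following textbook facts hold over any finite dimensional algebra; see~\cite[Chapter~I]{ARS}.
\begin{enumerate}
\item[(H1)] The global dimension is the largest projective dimension of a simple module.
\item[(H2)] The modules of projective dimension at most $d$ are closed under extensions and direct summands. If $P$ is projective and $N\subseteq P$ satisfies $\pd N\leq d$, then $\pd P/N\leq d+1$.
\item[(H3)] A resolution of $M$ by finite dimensional projective modules is minimal if the kernel of each map lies in the radical of its domain. Its length is then $\pd M$.
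\end{enumerate}

\subsection{Modules of words}
Let $V$ be the natural $A$-module, with basis $v_1,\ldots,v_n$ and action $fv_i=v_{f(i)}$. For $1\leq r\leq n$, we identify the usual basis of $V^{\otimes r}$ with the set of words $a=a_1\cdots a_r$ over the alphabet $[n]$, that is, with the mappings $a\colon[r]\to[n]$. The monoid $\T_n$ acts on the left, letter by letter. The group $\Sym_r$ acts on the right by permuting positions, and the two actions commute.

In particular, $V^{\otimes n}\cong A$. Truncating a word to its first $r$ letters is a homomorphism $V^{\otimes n}\to V^{\otimes r}$, and padding a word with copies of its last letter is a homomorphism that splits it. Hence $V^{\otimes r}$ is projective.

Let $F_{r,s}$ be the submodule of $V^{\otimes r}$ spanned by the words with at most $s$ distinct letters, so that
\[0=F_{r,0}\subseteq F_{r,1}\subseteq\cdots\subseteq F_{r,r}=V^{\otimes r},\]
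and put $\Delta_r=V^{\otimes r}/F_{r,r-1}$. The \emph{injective} words of length $r$, those without a repeated letter, form a basis of $\Delta_r$. In this module, $fa=0$ whenever $f\in\T_n$ identifies two letters of $a$.

\begin{lemma}\label{l:filtration}
One has $\pd\Delta_r\leq r-1$ for $1\leq r\leq n$, and every simple $A$-module is a quotient of some $\Delta_r$.
\end{lemma}
\begin{proof}
A word with exactly $s$ distinct letters amounts to a partition of its positions into $s$ blocks, together with the injective word listing its letters in order of first appearance. A mapping that does not identify two of these letters preserves the partition and acts on the injective word. So $F_{r,s}/F_{r,s-1}$ is a direct sum of copies of $\Delta_s$, one for each partition.

Now $\Delta_1=V$ is projective. For $r\geq 2$, induction and (H2) give $\pd F_{r,r-1}\leq r-2$, and hence $\pd\Delta_r\leq r-1$.

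If $L$ is simple, choose a surjection $V^{\otimes n}\cong A\to L$ and the least $s$ for which it is non-zero on $F_{n,s}$. It induces a non-zero map $F_{n,s}/F_{n,s-1}\to L$, so one of the copies of $\Delta_s$ maps onto $L$.
\end{proof}

\subsection{Standard modules}
For a simple $\Bbbk\Sym_r$-module $W$, the \emph{standard module} is
\[\Delta(W)=\Delta_r\otimes_{\Bbbk\Sym_r}W.\]
By Maschke's theorem, $\Bbbk\Sym_r$ is a direct sum of simple modules, among which every simple module occurs. Thus $\Delta_r$ is a direct sum of modules $\Delta(W)$, with every $W$ occurring, and Lemma~\ref{l:filtration} gives the following.

\begin{corollary}\label{c:standard}
Every simple $A$-module is a quotient of a standard module, and every standard module has projective dimension at most $n-1$.
\end{corollary}

The right action of $\Sym_r$ on injective words is free, and each orbit contains one increasing word. So each $x\in\Delta(W)$ has a unique expression
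\begin{equation}\label{eq:coordinates}
x=\sum_{X\subseteq[n],\ |X|=r}a_X\otimes w_X\qquad(w_X\in W),
\end{equation}
where $a_X$ lists the elements of $X$ in increasing order. A permutation $\sigma\in\Sym_n$ carries $a_X\otimes W$ bijectively onto $a_{\sigma(X)}\otimes W$. If $\sigma\in\Sym_r$, then $\sigma a_{[r]}=a_{[r]}\sigma$, and so $\sigma(a_{[r]}\otimes w)=a_{[r]}\otimes\sigma w$. Since $W$ is simple, it follows that
\begin{equation}\label{eq:generator}
a_{[r]}\otimes w\ \text{ generates }\ \Delta(W)\ \text{ for every non-zero }w\in W.
\end{equation}
For the sign representation, $a\otimes 1\mapsto v_{a_1}\wedge\cdots\wedge v_{a_r}$ is a homomorphism taking the basis $\{a_X\otimes 1\}$ to the standard basis of $\Lambda^rV$. Therefore $\Delta(\sgn)\cong\Lambda^rV$.

\section{The global dimension of $\Bbbk\T_n$}\label{s:gldim}
It remains to find the simple quotients of the standard modules. We do this by deciding which vectors can be moved to a generator of the form~\eqref{eq:generator}. One singular mapping suffices for the sign representation, and three suffice for all the others.

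\subsection{The exterior powers}
For $1\leq r\leq n$, the module $\Lambda^rV$ is projective, because the antisymmetrizer $\frac1{r!}\sum_{\sigma\in\Sym_r}\sgn(\sigma)\sigma$ splits it off from $V^{\otimes r}$. Contraction with the $\T_n$-invariant linear form $v_i\mapsto 1$ gives the $A$-module homomorphisms
\[\partial(v_{a_1}\wedge\cdots\wedge v_{a_r})=\sum_{i=1}^r(-1)^{i-1}v_{a_1}\wedge\cdots\wedge\widehat{v_{a_i}}\wedge\cdots\wedge v_{a_r}.\]
They satisfy $\partial^2=0$ and $\partial(v_1\wedge x)+v_1\wedge\partial x=x$, so the Koszul complex
\begin{equation}\label{eq:koszul}
0\longrightarrow\Lambda^nV\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }\Lambda^1V\xrightarrow{\ \partial\ }\Lambda^0V=\Bbbk\longrightarrow 0
\end{equation}
is exact. For $1\leq r\leq n$, put $B_r=\partial(\Lambda^rV)$. These modules are non-zero, and $B_1=\Bbbk$ is the trivial module.

\begin{proposition}\label{p:sign}
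For $1\leq r\leq n$, the kernel of $\partial$ is the unique maximal submodule of $\Lambda^rV$. Consequently, $B_r$ is the only simple quotient of $\Lambda^rV$, and $\pd B_r=n-r$.
\end{proposition}
\begin{proof}
Let $\alpha\in\T_n$ fix $1,\ldots,r$ and send every $j>r$ to $1$. For $x\in\Lambda^rV$, let $c(x)$ be the coefficient of $v_2\wedge\cdots\wedge v_r$ in $\partial x$, where the empty wedge product is $1$. Then
\begin{equation}\label{eq:coefficient}
\alpha x=c(x)\,v_1\wedge\cdots\wedge v_r.
\end{equation}
Indeed, both sides equal $v_1\wedge\cdots\wedge v_r$ if $x=v_j\wedge v_2\wedge\cdots\wedge v_r$ with $j\notin\{2,\ldots,r\}$, and both vanish on a basis vector that omits one of $v_2,\ldots,v_r$.

Suppose that $\partial x\neq 0$. Up to sign, $\Sym_n$ permutes the basis of $\Lambda^{r-1}V$ transitively, so $c(\sigma x)\neq 0$ for some $\sigma\in\Sym_n$. By~\eqref{eq:coefficient}, $Ax$ contains the generator $v_1\wedge\cdots\wedge v_r$ of $\Lambda^rV$. Hence every proper submodule lies in the proper submodule $\ker\partial$, which proves the first assertion.

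By~\eqref{eq:koszul} and (H3), it follows that
\[0\longrightarrow\Lambda^nV\longrightarrow\cdots\longrightarrow\Lambda^rV\longrightarrow B_r\longrightarrow 0\]
is a minimal projective resolution. Its length is $n-r$.
\end{proof}

\subsection{A three-term identity}
Fix $r$ with $2\leq r\leq n$, and let $\tau$ be the transposition $(1\ 2)$. Let $\alpha,\beta,\gamma\in\T_n$ fix each of $3,\ldots,r$ and take the following values elsewhere:
\[
\begin{array}{c|ccc}
 &\ 1\ &\ 2\ & j>r\\ \hline
\alpha&1&2&1\\
\beta&2&1&1\\
\gamma&2&2&1
\end{array}
\]

\begin{lemma}\label{l:three}
For each injective word $a$ of length $r$, one has in $\Delta_r$ that
\[(\alpha+\beta-\gamma)a=\begin{cases}(1+\tau)a,&\text{if the set of letters of $a$ is $[r]$,}\\ 0,&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
Let $Y$ be the set of letters of $a$ outside $\{3,\ldots,r\}$, so that $|Y|\geq 2$. Each of the three mappings sends $Y$ into $\{1,2\}$ and sends every $j>r$ to $1$. Thus all three annihilate $a$ if $|Y|\geq 3$ or if $Y$ contains two letters greater than $r$. Three cases remain.
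\begin{itemize}
\item If $Y=\{1,j\}$ with $j>r$, then $\alpha a=0$ and $\beta a=\gamma a$.
\item If $Y=\{2,j\}$ with $j>r$, then $\beta a=0$ and $\alpha a=\gamma a$.
\item If $Y=\{1,2\}$, which means that the set of letters of $a$ is $[r]$, then $\alpha a=a$, $\beta a=\tau a$ and $\gamma a=0$.\qedhere
\end{itemize}
\end{proof}

Putcha's theorem is a direct consequence.

\begin{proposition}[Putcha]\label{p:simple}
If $1\leq r\leq n$ and $W$ is a simple $\Bbbk\Sym_r$-module other than the sign representation, then $\Delta(W)$ is simple.
\end{proposition}
\begin{proof}
The hypothesis forces $r\geq 2$. Also $(1+\tau)W\neq 0$, since otherwise $\tau$, and with it every conjugate of $\tau$, would act as $-1$, making $W$ the sign representation.

Let $N$ be a non-zero submodule of $\Delta(W)$. By applying a permutation to a non-zero element of $N$, we find $x\in N$ whose coordinate $w=w_{[r]}$ in~\eqref{eq:coordinates} is non-zero. The vectors $\sigma w$ with $\sigma\in\Sym_r$ span $W$, so $(1+\tau)\sigma w\neq 0$ for some such $\sigma$. By Lemma~\ref{l:three}, $N$ contains
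\[(\alpha+\beta-\gamma)\sigma x=a_{[r]}\otimes(1+\tau)\sigma w,\]
and hence $N=\Delta(W)$ by~\eqref{eq:generator}.
\end{proof}

\subsection{The main theorem}
We can now assemble the proof.

\begin{theorem}[Steinberg]\label{t:main}
Let $n\geq 1$ and let $\Bbbk$ be a field in which $n!\neq 0$. Then $\Bbbk\T_n$ has global dimension $n-1$.
\end{theorem}
\begin{proof}
Let $L$ be a simple $A$-module. By Corollary~\ref{c:standard}, it is a quotient of $\Delta(W)$ for some simple $\Bbbk\Sym_r$-module $W$ with $1\leq r\leq n$. If $W$ is the sign representation, then $L\cong B_r$ and $\pd L=n-r\leq n-1$ by Proposition~\ref{p:sign}. Otherwise, $L\cong\Delta(W)$ by Proposition~\ref{p:simple}, and $\pd L\leq n-1$ by Corollary~\ref{c:standard}. The trivial module $B_1$ has projective dimension exactly $n-1$, with minimal resolution~\eqref{eq:koszul}. The theorem follows from (H1).
\end{proof}

The hypothesis on $\Bbbk$ entered only through Maschke's theorem and the antisymmetrizer. It cannot be weakened: the algebra of a finite regular monoid, such as $\T_n$, has infinite global dimension when the characteristic divides the order of a maximal subgroup~\cite[Section~3]{MS}.

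The same argument recovers Steinberg's corollary on the quiver of $A$. The vertices of the quiver are the isomorphism classes of simple modules, and there is an arrow from $L$ to $L'$ precisely when $\Ext^1_A(L,L')\neq 0$.

\begin{corollary}[Steinberg]
There is no oriented cycle in the quiver of $\Bbbk\T_n$.
\end{corollary}
\begin{proof}
The modules $B_r$ have distinct projective dimensions, so they are distinct vertices. The module $B_n$ is projective, and for $r<n$ the kernel of $\Lambda^rV\to B_r$ is the simple module $B_{r+1}$. Hence an arrow leaving $B_r$ must end at $B_{r+1}$, and no cycle passes through any $B_r$.

For a simple module $L$, let $\rho(L)$ be the least $r$ such that $L$ is a quotient of $\Delta_r$. Suppose that $L$ is not one of $B_1,\ldots,B_n$, and put $r=\rho(L)$. By Propositions~\ref{p:sign} and~\ref{p:simple}, $L$ is a direct summand of $\Delta_r=V^{\otimes r}/F_{r,r-1}$. As $V^{\otimes r}$ is projective, $\Ext^1_A(L,L')\neq 0$ implies that $\Hom_A(F_{r,r-1},L')\neq 0$. Since $F_{r,r-1}$ is filtered by modules $\Delta_s$ with $s<r$, we get $\rho(L')<\rho(L)$. So no cycle avoids the $B_r$ either.
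\end{proof}

\end{document}
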